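\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\erf}{\operatorname{erf}}

\begin{document}

\title[The critical window of the freezing transition]{The Critical Window of the Freezing Transition in Dipole-Conserving Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a chain of $L$ sites with at most $d-1$ particles per site, in which any $k$ consecutive sites may be rearranged as long as charge and dipole moment are conserved. We determine the relative size of the largest connected class of configurations near the critical filling $1/(k-2)$, for all $k$ and $d\le\infty$ for which this filling is below half filling. At the critical filling the relative size is of order $L^{-1/2}$. In the critical window it is asymptotic to an explicit error function, namely the probability that a bridge of the Kolmogorov diffusion stays positive.
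\end{abstract}

\maketitle

\section{Introduction, main results and discussion}

Chains with a conserved dipole moment are the basic example of Hilbert space fragmentation. As shown by \citet{sala} and \citet{khemani}, the configurations with a given charge and dipole moment split into exponentially many dynamically disconnected classes, called Krylov sectors. Thermalization depends on the fraction $D$ of configurations lying in the largest one. \citet{morningstar} discovered that varying the filling produces a continuous freezing transition between a phase with $D\to1$ and a phase with $D\to0$.

The existing results on the critical point concern special cases or rest on numerics. \citet{pozderac} treat unbounded occupation numbers and obtain the critical filling $1/(k-2)$, where $k$ is the range of the moves. For $k=3$ they identify one Krylov sector with the score sequences of tournaments, which were counted by \citet{winston}, \citet{kim} and \citet{kolesnik}. They conjecture that this sector is the largest, which would give $D\asymp L^{-1/2}$. \citet{classen} prove that $D$ is exponentially small below the filling $1/(k-2)$ for every on-site dimension $d$, and they argue that the transition is universal in $d$. Their evidence on the largest sector at and above this filling is numerical.

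In this paper we prove the $L^{-1/2}$ law for all $k$ and $d$, and we compute the finite-size scaling function of the transition. We encode a configuration by the area under a random walk and show that the largest sector consists essentially of the configurations for which this area stays positive. The exponent $1/2$ for such bridges was found by \citet{adl} for the simple random walk. Our treatment of the bridges combines repulsion from the boundary, strong approximation and time reversal, as in \citet{dw} and \citet{bdw}.

The main difficulty is to show that positivity of the area implies connectivity. For finite $d$, arbitrarily long fully packed blocks are frozen when surrounded by vacuum, and typical configurations contain many such jams. We dissolve them by growing droplets. The ingredients have precedents in the mobile clusters of \citet{bertini} and the critical droplets of \citet{aizenman}. At the critical filling, however, every droplet eventually stops. Our key estimate says that long sequences of stopped droplets cannot store much excess charge.

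\subsection{Assumptions on the chain}
Put $m=k-2\ge1$ and $s=d-1\in\{1,2,\dots,\infty\}$. We assume throughout that $ms\ge3$, which means that $1/m$ is below half filling. This excludes only $(k,d)=(3,2),(3,3),(4,2)$.

A configuration is a word $w=n_1\cdots n_l$ of length $|w|=l$, with integer letters $0\le n_i\le s$. Its charge is $N=\sum n_i$ and its dipole moment is $Q=\sum(i-\frac{l+1}2)n_i$. A \emph{move} changes at most $k$ consecutive letters and preserves $N$ and $Q$. We write $w\sim w'$ if the two words are connected by moves. Let $\Omega$ be the set of words with given length $L$, charge $N$ and dipole moment $Q$, where $Q+N(L+1)/2\in\Z$. Its equivalence classes are the Krylov sectors, and
\[
D=\max_{\mathcal K}|\mathcal K|/|\Omega|,
\]
the maximum being taken over these sectors.

Under $\pr$ the letters are i.i.d.\ with $\pr(n_1=j)$ proportional to $\zeta^j$, where $\zeta\in(0,1)$ is chosen so that $\E n_1=1/m$. Then $\pr$ is uniform on $\Omega$. We write $\pr(w)$ for the probability that the first $|w|$ letters spell $w$, and set
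\[
\chi=\operatorname{Var}n_1,\qquad\sigma^2=m^2\chi .
\]
For example, $\sigma^2=m-1$ if $d=2$ and $\sigma^2=m+1$ if $d=\infty$.

Place site $i$ at the point $i-\frac12$, and let $x_1\le\dots\le x_N$ be the positions of the particles. Define
\[
S(t)=m\,\#\{p:x_p\le t\}-t,\qquad t\in\R .
\]
At integer times $S$ is a centered random walk with variance $\sigma^2$. The \emph{surplus} of $w$ and its left and right \emph{pressures} are
\[
\xi(w)=S(l),\qquad a(w)=\frac1l\int_0^lS(t)\,dt,\qquad b(w)=\xi(w)-a(w).
\]
The reversed word $\bar w$ satisfies $a(\bar w)=b(w)$. On $\Omega$ the pressures take the constant values
\[
a=\frac{mN-L}2-\frac{mQ}L,\qquad b=\frac{mN-L}2+\frac{mQ}L .
\]
The \emph{area process} started at $z=(x,y)$ is
\[
T^z(t)=x+\int_0^t(y-S(u))\,du,\qquad Z^z(t)=(T^z(t),\,y-S(t)).
\]
At integer times $Z^z$ is a Markov chain. Put $(x,y)^*=(x,-y)$. Read backwards in time, $T^z$ is the area process of $\bar w$ started at $Z^z(l)^*$. We omit the superscript when $z=(0,a)$. Thus $\Omega=\{Z(L)=(0,-b)\}$.

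\subsection{On the continuous time limit}
Let $B$ be a standard Brownian motion. The Kolmogorov diffusion $W(t)=(x+yt+\int_0^tB_u\,du,\ y+B_t)$ has a Gaussian transition density $p_t(z,z')=p_t(z'^*,z^*)$. Let $\tau$ be the first positive time at which its first coordinate vanishes. Let $\bar p_t(z,z')$ be $p_t(z,z')$ times the probability that the first coordinate of the bridge from $z$ to $z'$ is positive on $(0,t)$.

We use two known facts. First, $\pr_{(1,1)}(\tau>t)\le Ct^{-1/4}$, see \citet{gjw}. By scaling and monotonicity,
\begin{equation}\label{eq:bm}
\pr_z(\tau>t)\le C\rho(z)^{1/2}t^{-1/4},\qquad \rho(x,y):=\max\{1,x^{1/3},y\},
\end{equation}
and $\pr_{(0,\alpha)}(\tau>t)\le C\alpha^{1/2}t^{-1/4}$ for all $\alpha>0$. Second, for $\alpha,\beta>0$,
\begin{equation}\label{eq:mckean}
\bar p_1((0,\alpha),(0,-\beta))=p_1((0,\alpha),(0,-\beta))\,\erf\sqrt{6\alpha\beta}.
\end{equation}
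Indeed, \citet{mckean} shows that, from $(0,\alpha)$, the joint density of $\tau$ and the speed at time $\tau$ is
\[
\frac{3\beta}{\pi\sqrt{2\pi}\,t^2}\,e^{-2(\alpha^2-\alpha\beta+\beta^2)/t}\int_0^{4\alpha\beta/t}\theta^{-1/2}e^{-3\theta/2}\,d\theta .
\]
By the Rice formula this density equals $\beta\bar p_t((0,\alpha),(0,-\beta))$. This gives \eqref{eq:mckean} almost everywhere, and hence everywhere, since the bridge is monotone in $\alpha$ and $\beta$. See also the survey by \citet{burkhardt}.

\subsection{Main results}
Fix $K\ge1$. We always work in the window
\begin{equation}\label{eq:window}
|a|,|b|\le K\sqrt L ,
\end{equation}
and we put $a_*=1+\max\{a,0\}$ and $b_*=1+\max\{b,0\}$.

\begin{theorem}\label{thm:order}
For all large $L$, uniformly under \eqref{eq:window},
\[
D\le C\sqrt{a_*b_*/L}.
\]
If in addition $a,b\ge-K$, then $D\ge c\sqrt{a_*b_*/L}$. In particular, $D\asymp L^{-1/2}$ if $N=L/m+O(1)$ and $Q=O(L)$.
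\end{theorem}

As soon as both pressures grow, however slowly, we obtain the exact asymptotics.

\begin{theorem}\label{thm:erf}
As $\min\{a,b\}\to\infty$, uniformly under \eqref{eq:window},
\[
D=(1+o(1))\,\erf\sqrt{\frac{6ab}{\sigma^2L}},
\]
and the second largest Krylov sector has relative size $o(D)$.
\end{theorem}

The two theorems together give the scaling function.

\begin{corollary}
Let $N=L/m+\lambda\sqrt L+o(\sqrt L)$ and $Q=\mu L^{3/2}+o(L^{3/2})$. Then
\[
D\to\erf\sqrt{\frac{3(\lambda^2-4\mu^2)}{2\chi}}\qquad\text{if }\lambda>2|\mu|,
\]
and $D\to0$ otherwise.
\end{corollary}

Thus the window has width $L^{-1/2}$ in the filling, in agreement with the correlation length exponent $2$ of \citet{pozderac}. The parameters $k$ and $d$ enter the limit only through $\chi$. For finite $d$, particle--hole symmetry gives the same results at the filling $s-1/m$. For bounded $a$ and $b$ we determine the order of $D$, but we neither identify the constant nor say which sector is exactly the largest.

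\paragraph{\bf Notation.} Positive constants $c,C$ may depend on $k,d,K$ and may differ between occurrences. A factor of a word is a block of consecutive letters.

\section{Proof of the upper bound}

\subsection{Estimates for the area process}
Put $\pi_n(z)=\min\{1,\rho(z)^{1/2}n^{-1/4}\}$.

\begin{lemma}\label{lem:basic}
(a) Let $\hat z=(x/\sigma n^{3/2},y/\sigma n^{1/2})$. Uniformly in $z$ and in all $z'$ corresponding to integer values of $\sum n_i$ and $\sum in_i$,
\[
\chi n^2\,\pr(Z^z(n)=z')=p_1(\hat z,\hat z')+o(1).
\]
(b) $\pr(T^z\ge0\text{ on }[0,n])\le C\pi_n(z)$.

(c) The probability that a word of length $n$ has a prescribed charge and dipole moment, that its area process from $z$ stays non-negative, and that the area process of the reversed word from $z'$ stays non-negative, is at most $Cn^{-2}\pi_n(z)\pi_n(z')$.
\end{lemma}

\begin{proof}
(a) This is the usual local limit theorem. For $|u|,|v|\le\pi$, the characteristic function of $(\sum n_i,\sum in_i)$ is bounded in modulus by
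\[
\exp\Big(-c\sum_{j\le n}\operatorname{dist}(u+jv,2\pi\Z)^2\Big)\le\exp\big(-c\min\{n,nu^2+n^3v^2\}\big).
\]
The central limit theorem and Fourier inversion give the claim.

(b) Let $\Sigma_j=-S(1)-\dots-S(j)$ and $q_n=\pr(\Sigma_1,\dots,\Sigma_n>0)$. \citet{ddg} prove that $q_n\asymp n^{-1/4}$ for every non-degenerate centered walk with finite variance. We have
\[
T^z(j)+T^z(j+1)=2x+(2j+1)y+2\Sigma_j+\tfrac12(1-mn_{j+1}).
\]
So, with $\rho=\rho(z)$, the event in (b) is contained in $E=\{\Sigma_j>-2\rho^3-j\rho\text{ for }j<n\}$. Let $r=\lceil C_0\rho^2\rceil$ with $C_0$ large. By Harris' inequality and the central limit theorem,
\[
\pr(\Sigma_1,\dots,\Sigma_r>0,\ \Sigma_r\ge2\rho^3,\ -S(r)\ge\rho)\ge q_r/16 .
\]
The Markov property gives $q_{r+n-1}\ge q_r\pr(E)/16$, and (b) follows.

(c) Apply (b) to the first and last thirds of the word, and (a) to the middle third.
\end{proof}

Set $\alpha=a/\sigma\sqrt L$ and $\beta=b/\sigma\sqrt L$. By (a),
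\begin{equation}\label{eq:omega}
\chi L^2\,\pr(\Omega)=p_1((0,\alpha),(0,-\beta))+o(1)\asymp1 .
\end{equation}

\subsection{Conserved minima}
The next lemma is a convenient form of the blockages studied by \citet{classen}. Let $\Lambda=\Z+\frac{m-1}2$ and $T_\lambda=T^{(0,\lambda)}$, considered on all of $\R$.

\begin{lemma}\label{lem:inv}
For $\lambda\in\Lambda$, the number $\min_{\R}T_\lambda$ is constant on each Krylov sector. Every minimizer $t$ satisfies $S(t)=\lambda$, belongs to $\Lambda$, and is not the position of a particle.
\end{lemma}

\begin{proof}
We have $T_\lambda(t)=\min_{0\le j\le N}[\lambda t+t^2/2-m\sum_{p\le j}(t-x_p)]$. Minimizing first over $t$ gives
\[
\min T_\lambda=-\frac{\lambda^2}2+m\min_jY_j,\qquad Y_j=\sum_{p\le j}y_p,\quad y_p=x_p-m(p-\tfrac12)+\lambda\in\Z .
\]
Suppose that the $k$ sites of a move contain the particles $p_1<p\le p_2$. The move preserves $Y_j$ for $j\le p_1$ and for $j\ge p_2$. For $p_1<p<p'\le p_2$ we have $y_{p'}-y_p\le(m+1)-m=1$, both before and after the move. Hence we cannot have $y_p\le-1$ and $y_{p'}\ge1$. It follows that $Y_j\ge\min\{Y_{p_1},Y_{p_2}\}$ for $p_1<j<p_2$, which proves the first claim.

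The slope of $T_\lambda$ jumps downwards at every particle. So a minimizer is not a particle position and satisfies $S(t)=\lambda$. Finally, $S(t)\in m\Z-t$ gives $t\in\Lambda$.
\end{proof}

Put $y=a_*+K^2$ and $y'=b_*+K^2$. Let $\mathcal U$ be the set of $w\in\Omega$ such that the area process of $w$ from $(y^2,y)$ and that of $\bar w$ from $(y'^2,y')$ are both non-negative on $[0,L]$. By Lemma \ref{lem:basic}(c),
\begin{equation}\label{eq:U}
\pr(\mathcal U)\le C\sqrt{a_*b_*}\,L^{-5/2}.
\end{equation}

\begin{proposition}\label{prop:upper}
Every Krylov sector $\mathcal K\subset\Omega$ satisfies
\[
\pr(\mathcal K\setminus\mathcal U)\le C(\sqrt{a_*}+\sqrt{b_*})L^{-5/2}.
\]
\end{proposition}

\begin{proof}
Choose $\lambda_1,\lambda_2\in\Lambda$ with $\lambda_1-a\in[K^2,K^2+1)$ and $a-\lambda_2\in[K^2,K^2+1)$. Let $\mu_i$ be the minimum of $T_{\lambda_i}$, and let $t_i$ be a minimizer. Since $T_{\lambda_1}-T_{\lambda_2}$ is increasing, $t_1\le t_2$. For $t\ge L$ we have $T_{\lambda_1}(t)\ge K^2L-b^2/2>0$, so $t_1<L$. Symmetrically, $t_2>0$. Put
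\[
u=\max\{\lfloor t_1\rfloor,0\},\qquad v=\min\{\lceil t_2\rceil,L\}.
\]

If $u=0$, no particle lies to the left of $t_1$. Then $\lambda_1=-t_1\ge-\frac12$ and $\mu_1=-\lambda_1^2/2$. Thus the non-negative area process $T_{\lambda_1}-\mu_1$ starts at $(\lambda_1^2/2,\lambda_1)$, which is below $(y^2,y)$ in both coordinates. The case $v=L$ is symmetric. In particular, $(u,v)=(0,L)$ implies $w\in\mathcal U$.

If $u>0$, Lemma \ref{lem:inv} shows that $T_{\lambda_1}-\mu_1$ has value $\delta^2/2$ and slope $-\delta$ at time $u$, where $\delta=0$ for odd $m$ and $\delta=\frac12$ for even $m$. Hence $\mathcal K$ and $u$ determine the charge and dipole moment of the first $u$ letters. Moreover, the slope grows at rate at most one, so
\[
-\mu_1\le T_{\lambda_1}(L)-\mu_1\le(L-u)^2/2 .
\]
Therefore the starting point of $T_{\lambda_1}-\mu_1$ has $\rho\le Ca_*(L-u)^{2/3}$. Symmetric statements hold if $v<L$.

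Fix $(u,v)\ne(0,L)$, and apply Lemma \ref{lem:basic}(c) to the three independent segments, of lengths $l_1=u$, $l_2=v-u$ and $l_3=L-v$. If $l_2\ge L/3$, we get the bound
\[
CL^{-5/2}f_a(l_1)f_b(l_3),\qquad f_a(0)=\sqrt{a_*},\quad f_a(l)=l^{-9/4}\ \text{ for }l\ge1,
\]
with $f_b$ defined likewise. If $l_1\ge L/3$, we get
\[
C\sqrt{a_*}\,L^{-5/2}(l_2+l_3)^{1/3}(1+l_2)^{-9/4}(1+l_3)^{-9/4}.
\]
The case $l_3\ge L/3$ is symmetric. Summing these bounds proves the proposition.
\end{proof}

\section{Proof of convergence towards the Kolmogorov bridge}

In this section $\min\{a,b\}\to\infty$. Put $\psi_a(t)=\max\{t^{1/4},a^{2/5}\}$ and
\[
\mathcal G=\{w\in\Omega:\ T(t)\ge t\psi_a(t)\text{ and }T(L-t)\ge t\psi_b(t)\text{ for }0\le t\le L/2\}.
\]
Clearly $\mathcal G\subset\mathcal U$.

\begin{proposition}\label{prop:bridge}
Both $\pr(\mathcal G)$ and $\pr(\mathcal U)$ equal $(1+o(1))\,\pr(\Omega)\erf\sqrt{6\alpha\beta}$. In particular, both are of order $\sqrt{ab}\,L^{-5/2}$.
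\end{proposition}

\subsection{Repulsion and coupling}
Let $n=\lfloor L/3\rfloor$ and $z=(y^2,y)$, with $y$ as in the definition of $\mathcal U$. For $H\ge1$ define
\[
E_+=\{T^z\ge0\text{ on }[0,n]\},\qquad E_H=\{T(t)\ge Ht\psi_a(t)\text{ on }[0,n]\}.
\]
A superscript $bm$ means that $-S$ is replaced by $\sigma B$. We also set $E^{bm}=\{T^{bm}>0\text{ on }(0,n]\}$. We call an event \emph{negligible} if its probability is $o(\sqrt a\,n^{-1/4})$.

Put $t_j=2^j\lceil a^{8/5}\rceil$. If an event $F$ is determined by time $t_j$ and $\pr(F)\le Ct_j^{-4}$, then
\begin{equation}\label{eq:rare}
\pr(F\cap E_+)\le Ct_j^{-1}n^{-1/4}.
\end{equation}
For $t_j>n/2$ this is trivial. Otherwise it follows from the Markov property, Lemma \ref{lem:basic}(b), the Cauchy--Schwarz inequality and $\E\rho(|Z^z(t_j)|)\le Ct_j$, where absolute values are taken coordinatewise. By \eqref{eq:bm}, the same holds for $E_+^{bm}$. The sum of the bounds \eqref{eq:rare} over $j$ is $o(n^{-1/4})$.

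\begin{lemma}\label{lem:repulsion}
For fixed $H$, the events $E_+\setminus E_H$ and $E_+^{bm}\setminus E_H^{bm}$ are negligible.
\end{lemma}

\begin{proof}
By \eqref{eq:rare} we may assume that $|S|\le t_j^{11/20}$ on $[0,t_j]$ for every $j$. Then $|S|=o(a)$ on $[0,t_0]$, so the inequality defining $E_H$ holds there.

Suppose that it fails somewhere on $[t,t']$, where $t=t_j\le n$ and $t'=\min\{2t,n\}$. Since $y^2\le Ct^{5/4}$, on $E_+$ we then have
\begin{equation}\label{eq:near}
0\le\min_{[t,t']}T^z\le Ct^{5/4}.
\end{equation}
We bound the probability of this by splitting time into three parts.
\begin{itemize}
\item Survival up to time $\lfloor t/2\rfloor$ has probability at most $C\sqrt a\,t^{-1/4}$.
\item Condition on the letters up to $\lfloor t/2\rfloor$ and on those after $t$. For each of the $O(t^{11/20})$ possible values of $S(t)$, \eqref{eq:near} confines $T^z(t)$ to an interval of length $Ct^{5/4}$. By Lemma \ref{lem:basic}(a), this has probability at most $Ct^{11/20+5/4-2}=Ct^{-1/5}$.
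\item We have $\rho(Z^z(t'))\le Ct^{5/8}$, so survival from $t'$ to $n$ has conditional probability at most $Ct^{5/16}n^{-1/4}$. This bound is trivial if $t'>n/2$.
\end{itemize}
The product is at most $C\sqrt a\,n^{-1/4}t_j^{-1/8}$, and the sum over $j$ is $o(\sqrt a\,n^{-1/4})$. For Brownian motion, use \eqref{eq:bm} and $p_t\le Ct^{-2}$ in place of Lemma \ref{lem:basic}.
\end{proof}

\begin{lemma}\label{lem:coupling}
One can couple $S$ and $B$ so that, outside a negligible event, $E_+$, $E_1$ and $E^{bm}$ coincide, and on them $Z(n)-Z^{bm}(n)=(O(L^{5/4}),O(L^{1/4}))$.
\end{lemma}

\begin{proof}
The steps have exponential moments. By \citet{kmt}, on an interval of length $t$ the increments of $-S$ and $\sigma B$ can be coupled with error at most $C\log t+x$, outside an event of probability $Ce^{-cx}$. Do this independently on $[0,t_0]$ and on each $[t_j,t_{j+1}]$. On each block the error exceeds the fourth root of the block length with probability $O(t_j^{-4})$. By \eqref{eq:rare}, these failures are negligible on $E_+\cup E_+^{bm}$.

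If no failure occurs, then $|S(t)+\sigma B_t|\le C\psi_a(t)$ and $|T(t)-T^{bm}(t)|\le Ct\psi_a(t)$ for $t\le n$. For large $H$ we then have $E_H\subset E^{bm}$ and $E_H^{bm}\subset E_1$. Lemma \ref{lem:repulsion} completes the proof.
\end{proof}

\begin{lemma}\label{lem:tight}
For every $\varepsilon>0$ there is a compact set $\mathcal C\subset(0,\infty)\times\R$ such that
\[
\pr_{(0,\alpha)}(\tau>t,\ W(t)\notin\mathcal C)\le\varepsilon\sqrt\alpha\qquad\text{for }0<\alpha\le K/\sigma,\quad t\in[\tfrac14,\tfrac13].
\]
\end{lemma}

\begin{proof}
If the velocity reaches a large level $R$ before $\tau$, then $\tau>R^2$ with conditional probability at least $c$. So this event has probability at most $C\sqrt{\alpha/R}$. Otherwise, position and velocity stay below $R$ up to time $t$. Survival up to $t/2$ has probability at most $C\sqrt\alpha$. From any state below $(R,R)$ at time $t/2$, the probability of a position in $(0,\delta)$ at time $t$ is at most $C\delta$. The probability of a positive position together with a velocity below $-R'$ tends to zero uniformly as $R'\to\infty$.
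\end{proof}

\subsection{Proof of Proposition \ref{prop:bridge}}
Let $q_\pm(v,v')$ be the probability that the area process goes from $v$ to $v'$ in $L-2n$ steps and stays above $\pm L^{5/4}$. A bar denotes objects built from the last $n$ letters in reverse order, with $b$ in place of $a$. For large $L$,
\begin{align}
\E[q_+(Z(n),\bar Z(n)^*);E_1\cap\bar E_1]&\le\pr(\mathcal G)\le\pr(\mathcal U)\nonumber\\
&\le\E[q_-(Z(n),\bar Z(n)^*);E_+\cap\bar E_+].\label{eq:glue}
\end{align}
Rescale areas by $\sigma L^{3/2}$, velocities by $\sigma L^{1/2}$ and time by $L$. By Lemma \ref{lem:basic}(a), the functions $\chi L^2q_\pm$ are bounded. We claim that, along attainable endpoints, they converge to $\bar p_{1/3}$ uniformly on compact subsets of $((0,\infty)\times\R)^2$.

To see this, condition the walk on its endpoints. On the first two thirds of the time interval it has a density with respect to the free walk. By Lemma \ref{lem:basic}(a), this density converges uniformly to its Gaussian counterpart. The same holds on the last two thirds after time reversal. Donsker's theorem therefore gives convergence to the Kolmogorov bridge. The first coordinate of this bridge is the sum of an independent process and a Gaussian multiple of a function which is positive inside the interval. So its minimum has no atom at zero. This proves the claim, and also the continuity of $\bar p_t(v,v')$ for positive positions.

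Now apply Lemmas \ref{lem:coupling} and \ref{lem:tight} independently at the two ends. With $\theta=n/L$, both sides of \eqref{eq:glue}, multiplied by $\chi L^2$, equal
\[
\iint\bar p_\theta((0,\alpha),v)\,\bar p_{1-2\theta}(v,v'^*)\,\bar p_\theta((0,\beta),v')\,dv\,dv'+o(\sqrt{\alpha\beta}),
\]
where $v$ and $v'$ range over $(0,\infty)\times\R$. By time reversal and the Markov property, the integral equals $\bar p_1((0,\alpha),(0,-\beta))$. Since $\erf\sqrt{6\alpha\beta}\asymp\sqrt{\alpha\beta}$, the proposition follows from \eqref{eq:mckean} and \eqref{eq:omega}.\qed

\section{Proofs of Theorems \ref{thm:order} and \ref{thm:erf}}

The last ingredient is the following statement, which is proved in Sections \ref{sec:melt} and \ref{sec:proof}.

\begin{proposition}\label{prop:melt}
As $\min\{a,b\}\to\infty$, there is a Krylov sector $\mathcal K_0\subset\Omega$ with
\[
\pr(\mathcal G\setminus\mathcal K_0)=o(\sqrt{ab}\,L^{-5/2}).
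\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:erf}]
Propositions \ref{prop:bridge} and \ref{prop:melt} give $\pr(\mathcal U\setminus\mathcal K_0)=o(\pr(\mathcal U))$. Proposition \ref{prop:upper} gives $\pr(\mathcal K\setminus\mathcal U)=o(\pr(\mathcal U))$, uniformly over all sectors $\mathcal K$. Hence $\pr(\mathcal K_0)=(1+o(1))\pr(\mathcal U)$, and every other sector has probability $o(\pr(\mathcal U))$. It remains to divide by $\pr(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
The upper bound follows from \eqref{eq:omega}, \eqref{eq:U} and Proposition \ref{prop:upper}.

For the lower bound, let $\Omega'$ consist of the words of length $L-2r$ with the same $N$ and $Q$, where $r$ is fixed. Its pressures are $a+r+o(1)$ and $b+r+o(1)$. If $r$ is large enough, Theorem \ref{thm:erf}, applied with $K+1$, gives a sector of $\Omega'$ of relative size at least $c\sqrt{a_*b_*/L}$. Adding $r$ zeros at both ends embeds this sector into a sector of $\Omega$. Finally,
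\[
|\Omega'|/|\Omega|=\pr(n_1=0)^{2r}\,\pr(\Omega')/\pr(\Omega)\ge c
\]
by \eqref{eq:omega}.
\end{proof}

\section{On melted words and droplets}\label{sec:melt}

Put $I(w)=|w|\,a(w)=\int_0^{|w|}S$. For a concatenation we have
\begin{equation}\label{eq:I}
I(ww')=I(w)+\xi(w)|w'|+I(w').
\end{equation}
With $\theta=|w'|/|ww'|$, this gives
\begin{equation}\label{eq:concat}
\begin{aligned}
a(ww')&=a(w)+\theta\,(b(w)+a(w')),\\
b(ww')&=b(w')+(1-\theta)(b(w)+a(w')).
\end{aligned}
\end{equation}

\subsection{Auxiliary lemmas}
Define two blocks, of surplus $0$ and $1$ respectively:
\[
\sA=10^{m-1},\qquad\sB=10^{m-2}\ \text{ if }m\ge2,\qquad\sB=2\ \text{ if }m=1 .
\]
The exchange $\sB\sA\to\sA\sB$ shifts one particle one step to the right.

For $s<\infty$, a word is \emph{fluid} if it is a concatenation of these blocks. For $s=\infty$, it is fluid if its first letter is positive and it has no $m$ consecutive zeros; this includes all concatenations of blocks. A word is \emph{melted} if it is equivalent to a fluid word. Concatenations of melted words are melted.

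Call a particle $p$ of a word $u$ \emph{free} if the site to its right exists and is not full. Let $u^p$ be the word obtained by shifting $p$ to that site. If two free particles $p,q$ are at distance at most $m$, then $u^p$ and $u^q$ differ within $m+2=k$ consecutive sites. Call a sequence of free particles a \emph{chain} if consecutive distances are at most $m$. Then
\begin{equation}\label{eq:chain}
u^p\sim u^q\quad\text{whenever $p$ and $q$ are joined by a chain in $u$.}
\end{equation}
In a fluid word, the particles which are not on the last site form a chain. This is where $ms\ge3$ is used: for $m\ge3$ every particle of a block is followed by an empty site, for $m=2$ the letters of the blocks are at most $1<s$, and for $m=1$ they are at most $2<s$.

\begin{lemma}\label{lem:fluid}
Fluid words with the same length, charge and dipole moment are equivalent.
\end{lemma}

\begin{proof}
We encode fluid words of given length $l$ and charge by sequences $h$ with fixed first and last terms. For $s<\infty$, let $h_j$ be the number of blocks $\sA$ among the first $j$ blocks. The increments then lie in $\{0,1\}$. For $s=\infty$, take $h=(x_1,\dots,x_N,l+\frac12)$. The increments then lie in $\{0,\dots,m\}$, the last one being positive. In both cases, raising one term by one shifts one particle to the right.

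Let $h\ne h'$ have the same sum. Consider a maximal run of indices on which $h-h'$ attains its positive maximum. The increment of $h$ entering the run is not minimal, and the increment leaving it is not maximal. So the first term of the run whose outgoing increment is not maximal can be lowered. This gives a fluid word $u$. In the same way, some term of $u$ which is smaller than the corresponding term of $h'$ can be raised, giving $h''$. By \eqref{eq:chain}, $h\sim h''$. Since $h''$ is closer to $h'$ in $\ell^1$, we conclude by induction.
\end{proof}

\begin{lemma}\label{lem:catalyst}
There are concatenations of blocks $F,F'$ such that $Fe$ and $eF'$ are melted for every letter $e$.
\end{lemma}

\begin{proof}
Let $R_0,\dots,R_{j^2}$ lead from $\sB^j\sA^j$ to $\sA^j\sB^j$ by successive exchanges. Suppose that a particle $p$ of $u$ is joined by a chain, in $R_iu$, to the particles of $R_i$. Then $R_iu^p\sim R_{i+1}u$ by \eqref{eq:chain}. We call the step between $u$ and $u^p$, in either direction, \emph{allowed}. Any given sequence of allowed steps can be carried out next to the reservoir $R=R_{\lfloor j^2/2\rfloor}$ if $j$ is large, and the reservoir remains fluid. The same applies with the reservoir on the right.

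Let $s<\infty$ and $q=\max\{m-1,1\}$. With the reservoir on the left and $e$ as the last letter, the following transformations consist of allowed steps.
\begin{enumerate}
\item Exchanges of neighboring blocks.
\item $\sA^qe\to\sB^m(e-1)$ for $e\ge1$. For $m=1$ this is one step. For $m\ge2$, take the particles of $\sA^{m-1}$ together with one particle from the last site. Their $m-1$ gaps equal $m$. Shorten the gaps one after another, from left to right, each time by shifting the particles behind that gap to the left, beginning with the last. All gaps remain in $\{m-1,m\}$, and after the first step the last site is not full. So the required chains exist.
\item $\sB0\to\sA$. This is an identity for $m\ge2$ and one step for $m=1$.
\end{enumerate}
Using (1) and (2) $e$ times, and then (1) and (3), we turn $\sA^{qs}\sB e$ into a fluid word. Hence we may take $F=R\sA^{qs}\sB$.

With the reservoir on the right, exchanges and the single step $0\sB\to\sA$ are allowed. So is $e\sA^q\to(e-1)\sB^m$, which is one step for $m=1$. For $m\ge2$, first transform $\sA^{m-1}$ into $0^{m-1}\sB^{m-1}$ by shifts to the right, keeping the gaps in $\{m-1,m\}$. A particle on the first site is then free and at distance $m$ from the next one, so it can be shifted. Hence we may take $F'=\sB\sA^{qs}R$.

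For $s=\infty$, adding a positive letter at either end preserves fluidity. Only $e=0$ remains, and $F=R\sB$, $F'=\sB R$ suffice.
\end{proof}

\begin{lemma}\label{lem:growth}
There is $M\ge m+1$ with the following property. If $w$ is melted and
\[
\min\{a(w),b(w)\}\ge M\big(1+\xi(w)^2/|w|\big),
\]
then $we$ and $ew$ are melted for every letter $e$.
\end{lemma}

\begin{proof}
Write $l=|w|$ and $\xi=\xi(w)$. The assumption implies $\xi\ge2M$ and $l\ge2M\xi$. We look for a concatenation of blocks $f$ such that $fF$ has the same length, charge and dipole moment as $w$.

Such an $f$ must have length $l_f=l-|F|$. It must contain $\xi_f=\xi-\xi(F)$ blocks $\sB$ and $i=(l_f-\xi_f|\sB|)/m$ blocks $\sA$. These are non-negative integers for large $M$. By \eqref{eq:I}, the required value $I_f$ of $I(f)$ satisfies
\[
\min\{I_f,\ \xi_fl_f-I_f\}\ge M(l+\xi^2)-C_Fl\ge m(l+\xi^2),
\]
where $C_F$ depends only on $F$. On the other hand, direct inspection of $S$ gives
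\[
I(\sA^i\sB^{\xi_f})\le m(l+\xi^2),\qquad\xi_fl_f-I(\sB^{\xi_f}\sA^i)\le m(l+\xi^2).
\]
Exchanges run through all dipole moments between those of these two words, so $f$ exists. Lemma \ref{lem:fluid} gives $w\sim fF$, and $we\sim fFe$ is melted by Lemma \ref{lem:catalyst}. The argument for $ew$ is the same, with $F'f$ in place of $fF$.
\end{proof}

\subsection{Droplets}
Put $c_0=m+1$, $M_1=20M$, $M_2=4M_1$ and $g=4M_2$. The \emph{seed} is
\[
G=\sB^g\sA^r\sB^g,
\]
where $r$ is a large constant, fixed in Lemma \ref{lem:peierls}. It satisfies $\xi(G)=2g$ and $a(G),b(G)\ge g/2-m\ge M_2$.

The \emph{tokens} are $G$ and the words obtained from a proper prefix of $G$, possibly empty, by appending a letter different from the next letter of $G$. Every word is a concatenation of tokens, possibly followed by a prefix of $G$. The first token of the random word is read up to a bounded stopping time. Therefore, by Wald's identity,
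\begin{equation}\label{eq:wald}
\sum_{v\text{ token}}\pr(v)=1,\qquad\sum_{v\text{ token}}\pr(v)\xi(v)=0 .
\end{equation}

On a token, $S$ never decreases by more than $c_0$. So every factor $v$ of a token satisfies
\begin{equation}\label{eq:token}
a(v),\ b(v),\ \xi(v)\ge-c_0 .
\end{equation}
There is also a constant $g'\ge2g$, independent of $r$, which bounds the surplus of all factors of $G$ and of all factors of tokens. The only exceptions occur when $s=\infty$ and the token ends in a positive letter, and such tokens are fluid. We require $\sqrt{|G|}\ge4g'$.

We use the following terms.
\begin{itemize}
\item A \emph{droplet} is a melted word $w$ which contains $G$ as a factor and has $a(w),b(w)\ge M_1$.
\item A droplet is \emph{ready on the right} if $b(w)\ge M_2$ and $\min\{a(w),b(w)\}\ge M_1\xi(w)^2/|w|$. Readiness on the left is defined with $a(w)\ge M_2$ instead.
\item A word is \emph{left-sound} if $J(w)\le8I(w)$, where
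\[
J(w)=\int_0^{|w|}\inf_{t\le t'\le|w|}\max\{S(t'),0\}\,dt .
\]
It is \emph{right-sound} if $\bar w$ is left-sound.
\item A word of surplus $\xi>0$ is \emph{dense} if it contains $G$, has length less than $\xi^2$, and has a prefix or suffix of length at most $33M_1\xi$ and surplus at least $\xi/2$.
\end{itemize}
If $\xi(w)\ge0$, then $J(w)\le\xi(w)|w|$. So $a(w)\ge\xi(w)/8\ge0$ implies that $w$ is left-sound. In particular, $G$ is a droplet which is ready and sound on both sides.

\begin{lemma}\label{lem:droplet}
The following statements hold, also with left and right interchanged.

(a) The concatenation of two droplets is a droplet. It is left-sound if both are.

(b) Let $w$ be ready on the right, and let $v$ be a token or a prefix of $G$. Then $wv$ is a droplet. It is left-sound if $w$ is, and it is right-sound if $b(w)\ge a(w)$.

(c) A left-sound droplet with $a(w)<M_1\xi(w)^2/|w|$ is dense.
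\end{lemma}

\begin{proof}
(a) The pressures are controlled by \eqref{eq:concat}. For soundness, compare \eqref{eq:I} with the inequality $J(ww')\le J(w)+\xi(w)|w'|+J(w')$.

(b) Let $v'$ be a prefix of $v$. Since $|v'|\le|w|$, \eqref{eq:concat} and \eqref{eq:token} give
\[
a(wv')\ge a(w),\qquad b(wv')\ge-c_0+\tfrac12(b(w)-c_0)\ge b(w)/4\ge M_1 .
\]
If $v$ is fluid, then $wv$ is melted. Otherwise $|\xi(v')|\le g'$, so that $\xi(wv')^2/|wv'|\le2\xi(w)^2/|w|+2$. As $M_1=20M$, every $wv'$ satisfies the inequality in Lemma \ref{lem:growth}. We can therefore append the letters of $v$ one at a time, and $wv$ is a droplet.

The path $S$ of $wv$ is non-negative along $v$. Hence $J(wv)-J(w)\le I(wv)-I(w)$, and left-soundness is preserved. If $b(w)\ge a(w)$, then
\[
b(wv)\ge b(v)+\tfrac12(b(w)+a(v))\ge\tfrac14\xi(w)+\tfrac12\xi(v)-\tfrac12c_0\ge\tfrac18\xi(wv),
\]
because $\xi(w)\ge7c_0$. So $wv$ is right-sound.

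(c) Write $\xi=\xi(w)$. Since $a(w)\ge M_1$, we have $|w|<\xi^2$. Soundness gives $J(w)\le8M_1\xi^2$. Let $j$ be the length of the shortest suffix of surplus at least $\xi/2$. Then $S\ge(\xi-1)/2\ge\xi/4$ on the last $j-1$ sites. Thus $(j-1)\xi/4\le J(w)$, and $j\le33M_1\xi$.
\end{proof}

\subsection{Stopped droplets}
We define \emph{pieces} recursively. Every token other than $G$ is a piece. Next, start from $G$ and grow it as follows. As long as the droplet is ready on some side, append an arbitrary token if $b(w)\ge a(w)$, and prepend an arbitrary piece otherwise. If this process reaches a droplet which is ready on neither side, that droplet is a piece, and we call it \emph{stopped}.

By Lemma \ref{lem:droplet} and induction, all droplets obtained in this way are sound on both sides. Hence a stopped droplet either has surplus less than $2M_2$ or is dense.

For $x\ge1$, call a word of surplus $\xi>0$ \emph{$x$-bad} in either of the following two cases:
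\begin{itemize}
\item $\xi^2>x|w|$;
\item $\xi>x$, and the word is dense or is a concatenation of pieces.
\end{itemize}

\begin{lemma}\label{lem:peierls}
If $r$ is large enough, then the probability that a random word of length $v$ has an $x$-bad factor is at most $Cv^2e^{-c\sqrt x}$.
\end{lemma}

\begin{proof}
Put $p_G=\pr(G)$.

\textbf{Step 1.} \emph{The stopped droplets have total weight at most $p_G$.} We argue by induction on the depth of the recursion. Suppose that the claim holds up to a given depth. Then the pieces up to that depth have total weight at most $(1-p_G)+p_G=1$. The tokens have total weight one. The side on which a droplet grows is determined by the droplet itself. So the growth histories form a tree with root $G$, in which the weights of the children of a vertex sum to at most the weight of that vertex. Its leaves have total weight at most $p_G$, as in Kraft's inequality.

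\textbf{Step 2.} \emph{Dense words are rare.} A dense word of surplus $\xi$ has $\xi>\sqrt{|G|}\ge4g'$. There are at most $C\xi^5$ choices for its length, the position of a copy of $G$, and the relevant prefix or suffix. Given that $G$ occurs in this position, the letters of the prefix or suffix outside this copy must have surplus at least $\xi/2-g'\ge\xi/4$. There are at most $33M_1\xi$ of them. By Chernoff's bound,
\begin{equation}\label{eq:dense}
\sum_{w\text{ dense},\ \xi(w)=\xi}\pr(w)\le Cp_G\,\xi^5e^{-c\xi},
\end{equation}
with $c,C$ independent of $r$. We now fix $r$ so large that $\sum_{w\text{ dense}}\pr(w)\xi(w)\le p_G$.

\textbf{Step 3.} \emph{Pieces have negative mean surplus.} Let
\[
\phi(\theta)=\sum_{w\text{ piece}}\pr(w)e^{\theta\xi(w)} .
\]
By \eqref{eq:dense}, $\phi$ is finite for small $\theta>0$. By Step 1, $\phi(0)\le1$. By \eqref{eq:wald}, the tokens other than $G$ contribute $-2gp_G$ to $\phi'(0)$. Therefore
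\[
\phi'(0)\le-2gp_G+2M_2p_G+p_G<0 .
\]
Hence $\phi(\theta)<1$ for some $\theta>0$. The concatenations of pieces with surplus greater than $x$ thus have total weight at most $e^{-\theta x}\sum_j\phi(\theta)^j\le Ce^{-\theta x}$.

Finally, Bernstein's inequality gives $\pr(S(l)>\sqrt{xl})\le e^{-c\sqrt x}$ for every $l\ge1$. A union bound over the factors completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:melt}}\label{sec:proof}

By Lemma \ref{lem:fluid}, all melted words of $\Omega$ lie in one Krylov sector. It suffices to show that the words of $\mathcal G$ which are not melted have probability $o(\sqrt{ab}\,L^{-5/2})$.

\medskip
\textbf{Step 1: discarding bad words.} We discard the words with an $L^{1/20}$-bad factor. By Lemma \ref{lem:peierls}, their probability is smaller than any power of $L$.

We also discard a word if, for some $1\le u\le L^{1/4}$, its first $u$ letters contain a $\sqrt{\psi_a(u)}$-bad factor. On $\mathcal G$ we have $\rho(Z(u))\le C(a+u)$. Apply Lemma \ref{lem:basic}(c) to the remaining $L-u$ letters. The discarded part of $\mathcal G$ then has probability at most
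\[
C\sqrt b\,L^{-5/2}\sum_{u\ge1}u^2\sqrt{a+u}\,\exp\big(-c\psi_a(u)^{1/4}\big)=o(\sqrt{ab}\,L^{-5/2}).
\]
We do the same for the last $u$ letters, with $\psi_b$ in place of $\psi_a$. We now prove that every remaining $w\in\mathcal G$ is melted once $\min\{a,b\}$ is large.

\medskip
\textbf{Step 2: merging.} Cut $w$ into tokens and possibly a final prefix of $G$. We call these the \emph{parts}. The copies of $G$ among them are droplets. A droplet can advance to the right if it is ready on the right and is not the last part, and similarly to the left. As long as possible, take the leftmost droplet which can advance and merge it with its neighbor on that side. If it can advance both ways, it goes right when its right pressure is at least its left pressure, and left otherwise. The procedure ends with a decomposition $w=w_1\cdots w_J$.

A merge does not affect whether the parts further left can advance. Hence the parts to the right of the advancing droplet are always still untouched. By Lemma \ref{lem:droplet}, every merge produces a droplet. The following two properties hold by induction.
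\begin{itemize}
\item A droplet which is not the last part is left-sound. Indeed, it is formed from parts which are not last, and it advances to the left only if its left pressure is the larger one. Likewise, a droplet which is not the first part is right-sound.
\item An interior part which cannot advance is a piece. Indeed, either it is a token other than $G$, or it has grown from $G$ by the rule defining pieces. In the latter case it has absorbed only tokens on the right, and only interior parts unable to advance on the left.
\end{itemize}
In particular, $w_2,\dots,w_{J-1}$ are pieces.

Suppose that $w_i$ is not $x$-bad. We claim that
\begin{equation}\label{eq:press}
b(w_i)\le Cx\ \text{ if }i<J,\qquad a(w_i)\le Cx\ \text{ if }i>1 .
\end{equation}
Let $i<J$. If $w_i$ is not a droplet, it is a piece, and $b(w_i)\le\xi(w_i)+c_0\le x+c_0$. If it is a droplet, it is not ready on the right. Then either $b(w_i)<M_2$, or $b(w_i)<M_1\xi(w_i)^2/|w_i|\le M_1x$, or $w_i$ is dense by Lemma \ref{lem:droplet}(c). In the last case $b(w_i)\le\xi(w_i)\le x$. The second bound is symmetric; a final prefix of $G$ has bounded pressures.

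Let $S_i$ be the mean of the path $S$ of $w$ over the part $w_i$. For $i<j$,
\begin{equation}\label{eq:means}
S_j-S_i=b(w_i)+\xi(w_{i+1}\cdots w_{j-1})+a(w_j),
\end{equation}
and the word in the middle is a concatenation of pieces.

\medskip
\textbf{Step 3: there is no cut in the bulk.} Let $t\in(0,L)$ be a boundary between two parts. The means of $S$ over $[0,t]$ and $[t,L]$ are $a-T(t)/t$ and $a+T(t)/(L-t)$. So \eqref{eq:press} and \eqref{eq:means}, with $x=L^{1/20}$, give
\[
\frac{T(t)}t+\frac{T(t)}{L-t}\le CL^{1/20}.
\]
By the definition of $\mathcal G$, this forces $\min\{t,L-t\}\le CL^{1/5}$. Therefore some part $w_j$ occupies an interval $[u,v]$ with $u,L-v\le L^{1/4}$. It is longer than $G$, so it is a droplet.

\medskip
\textbf{Step 4: there is no cut near the ends.} Suppose that $u>0$. Then $w_j$ is right-sound and not ready on the left. It is not dense, since otherwise $\xi(w_j)>\sqrt{v-u}>L^{1/20}$. Moreover,
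\[
\xi(w_j)\le a+b+u+(L-v)\le3K\sqrt L ,
\]
so that $\xi(w_j)^2/|w_j|\le10K^2$. By the mirror image of Lemma \ref{lem:droplet}(c), we conclude that $a(w_j)\le\max\{M_2,10K^2M_1\}$.

Next, $T(u)\ge0$ and $T(v)\le b(L-v)+(L-v)^2/2=o(L)$. Hence
\[
S_j=a-\frac{T(v)-T(u)}{v-u}\ge a-1 .
\]
The first $u$ letters contain no $x$-bad factor for $x=\sqrt{\psi_a(u)}$. So \eqref{eq:press} and \eqref{eq:means} give $S_j-S_i\le C\sqrt{\psi_a(u)}$ for all $i<j$. Averaging over $[0,u]$, we obtain
\[
T(u)/u\le1+C\sqrt{\psi_a(u)} .
\]
Since $\psi_a(u)\ge a^{2/5}\to\infty$, this contradicts $w\in\mathcal G$. Thus $u=0$, and symmetrically $v=L$. The whole word is a droplet and is therefore melted.\qed

\end{document}
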